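\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Thin}{Thin}

\begin{document}

\title{A short proof of ergodicity for boundary representations\\ of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
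Let $S$ be a closed orientable surface of genus at least two. We give a short proof of Ma's theorem that the boundary representation of $\Mod(S)$ is ergodic, and therefore irreducible. The averages are taken over subsets of density one in Teichm\"uller annuli. The proof rests on a Haagerup-type inequality for these subsets and needs no regularity estimate for the Thurston measure.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed connected orientable surface $S$ of genus $g\ge2$, and put $\Gamma=\Mod(S)$ and $h=6g-6$. A base point $o$ in the Teichm\"uller space of $S$ determines a probability measure $\nu$ in the Thurston measure class on the space $\PMF$ of projective measured foliations. This class is $\Gamma$-invariant. The resulting unitary representation $\pi$ of $\Gamma$ on $L^2(\PMF,\nu)$ is the \emph{boundary representation}, and $\Phi(\gamma)=\langle\pi(\gamma)\one,\one\rangle$ is its \emph{Harish-Chandra function}.

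\medskip
\noindent\textbf{Main results.}\quad We give a new proof of the following theorem of Ma \cite{Ma}.

\begin{theorem}[See Corollary \ref{cor:irr}]
The representation $\pi$ is irreducible.
\end{theorem}

It is a consequence of an ergodic theorem. Given a finite set $E_n\subset\Gamma$, a map $e_n\colon E_n\to\PMF$ and a bounded Borel function $f$, put
\[
M_n^f=\frac1{|E_n|}\sum_{\gamma\in E_n}f(e_n(\gamma))\,\frac{\pi(\gamma)}{\Phi(\gamma)}.
\]
Following \cite{BLP}, we call $\pi$ \emph{ergodic with respect to $(E_n,e_n,f)$} if $|E_n|\to\infty$ and
\begin{equation}\label{eq:erg}
\langle M_n^fu,v\rangle\longrightarrow\langle u,\one\rangle\,\langle f,v\rangle\qquad\text{for all }u,v\in L^2(\PMF,\nu).
\end{equation}
Let $|\gamma|=d(o,\gamma o)$ be the Teichm\"uller displacement, and let $\xi_\gamma\in\PMF$ be the direction of the geodesic $[o,\gamma o]$. Fix any $\rho>0$ and put $\Gamma_n=\{\gamma\in\Gamma: n-\rho<|\gamma|<n+\rho\}$.

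\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intro}
There are symmetric sets $E_n\subset\Gamma_n$ with $|E_n|/|\Gamma_n|\to1$ such that, for $e_n(\gamma)=\xi_\gamma$, the representation $\pi$ is ergodic with respect to $(E_n,e_n,f)$ for every bounded Borel function $f$ that is continuous at $\nu$-almost every point.
\end{theorem}

This is the main theorem \cite[Theorem 1.2]{Ma}, with the annuli, maps and functions of its precise form \cite[Theorem 2.17]{Ma}, and without passing to a subsequence. Two points about the statement should be made clear.\footnote{Theorem numbers and comments refer to the arXiv text of \cite{Ma}. We have not compared it with the journal version.}

First, the functions in \cite[Theorem 2.17]{Ma} are uniform limits of linear combinations of indicators of sets with null boundary. All of these are covered. The wording of \cite[Theorem 1.2]{Ma}, which allows every bounded Borel function, cannot be literally true for any $(E_n,e_n)$. Indeed, the indicator $f$ of the countable set $\bigcup_ne_n(E_n)$ vanishes almost everywhere, yet $\langle M_n^f\one,\one\rangle=1$.

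Second, our sets $E_n$ differ from the ones chosen in \cite{Ma}. For Ma's particular sets, granting that they have density one as stated there, we obtain \eqref{eq:erg} after discarding a vanishing proportion of their elements. Without discarding any, we obtain it only for bounded $u,v$ (Remark \ref{rem:sets}). The estimate used in \cite{Ma} to bound the operators is false, as we show in Remark \ref{rem:false}.

The key step is the following inequality in the regular representation $\lambda$ of $\Gamma$.

\begin{theorem}[See Theorem \ref{thm:norm}]\label{thm:intronorm}
The sets $E_n$ satisfy $\big\|\sum_{\gamma\in E_n}\lambda(\gamma)\big\|\le Cne^{hn/2}$.
\end{theorem}

\noindent\textbf{Historical remarks.}\quad Bader and Muchnik \cite{BM} proved the first theorem of this kind for fundamental groups of closed negatively curved manifolds. Versions for hyperbolic groups, for groups acting on $\mathrm{CAT}(-1)$ spaces and for lattices in Lie groups are due to Garncarek \cite{Gar}, Boyer \cite{Boy} and Boyer--Link--Pittet \cite{BLP}. We keep their general scheme: equidistribution, concentration of the functions $\pi(\gamma)\one/\Phi(\gamma)$, and a uniform bound on the operators.

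From \cite{Ma} we take the use of the counting theorem of \cite{ABEM}, of the thin triangles of \cite{DDM}, and of Minsky's inequality to prove concentration. No result of \cite{Ma} is used. Splitting a convolution operator at the centre of a triangle is Haagerup's idea \cite{Haa}, which Behrstock and Minsky \cite{BeM} applied to the word metric on $\Gamma$. Counting paths in a net through product regions, with a weight given by short curves, is the method of Eskin and Mirzakhani \cite{EM}. We apply it to $\ell^2$-norms as well.

\medskip
\noindent\textbf{Strategy of the proof.}\quad The set $E_n$ consists of the elements whose geodesics have few long excursions into the thin part. A short integration gives $\Phi\ge cne^{-hn/2}$ on $E_n$. This bound and equidistribution already yield \eqref{eq:erg} for continuous $u,v$. Together with Theorem \ref{thm:intronorm}, it also bounds the operators $M_n^f$. To prove Theorem \ref{thm:intronorm}, we first obtain the bound $C_\delta e^{(h/2+\delta)L}$ for whole balls of radius $L$, by induction on the surface. We then apply this weaker bound only inside excursions, whose rarity absorbs the loss.

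This removes the approximation by pants curves, the volume estimates in Dehn--Thurston coordinates, the upper bound for $\Phi$, the shadow lemma and the abstract ergodicity criterion of \cite{Ma}. In exchange we quote three standard results: the product regions theorem, a bound on the number of curves of a given type, and amenability of the boundary action.

\section{Quasi-regular unitary representations}

\subsection{Teichm\"uller geometry.}

The induction involves punctured surfaces. Let $\Sigma$ be a connected orientable hyperbolic surface of genus $g'$ with $m$ punctures, and let $k=3g'-3+m$ be its \emph{complexity}. Write $\T=\T(\Sigma)$ for its Teichm\"uller space and $d$ for the Teichm\"uller metric. Geodesics have unit speed and start at time $0$.

For $x\in\T$, let $\|\xi\|_x$ be the square root of the extremal length of a measured foliation $\xi$. Let $\ell_x(\alpha)$ be the hyperbolic length of a curve $\alpha$, and let $\sys(x)$ be its minimum over essential simple closed curves. By Mumford's theorem, $\Mod(\Sigma)$ acts cocompactly on the thick part $\T_\epsilon=\{\sys\ge\epsilon\}$. We use the inequalities of Kerckhoff \cite{Ker}, Minsky \cite{Min93} and Wolpert \cite{Wol}:
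\begin{equation}\label{eq:basic}
\|\xi\|_x\le e^{d(x,y)}\|\xi\|_y,\qquad i(\xi,\eta)\le\|\xi\|_x\|\eta\|_x,\qquad \ell_x(\alpha)\le e^{2d(x,y)}\ell_y(\alpha).
\end{equation}
Let $\HH$ be the upper half-plane with the metric $|dz|/(2\im z)$. Products of metric spaces carry the sup metric.

\begin{theorem}[{\cite[Theorem 6.1]{Min96}}]\label{thm:product}
For small $\epsilon_0>0$ and any essential simple closed curve $\alpha$, Fenchel--Nielsen coordinates define a map
\[
\T^\alpha=\{x\in\T:\ell_x(\alpha)\le\epsilon_0\}\longrightarrow\T(\Sigma\setminus\alpha)\times\HH
\]
that changes distances by a bounded additive amount. The $\HH$-coordinate of the image of $x$ has imaginary part $1/\ell_x(\alpha)$.
\end{theorem}

Here $\T(\Sigma\setminus\alpha)$ is the product of the Teichm\"uller spaces of the components, whose complexities add up to $k-1$. We take $\epsilon_0$ so small that curves of length at most $\epsilon_0$ are disjoint. Then each point lies in at most $k$ of the sets $\T^\alpha$.

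\begin{theorem}[{\cite[Theorem A]{DDM}}]\label{thm:DDM}
For $\epsilon>0$ and $0<\theta\le1$ there is $D=D(\epsilon,\theta)>0$ with the following property. If a subsegment $I$ of $[x,y]$ has length at least $D$ and spends at least a proportion $\theta$ of its length in $\T_\epsilon$, then for every $z\in\T$ some point of $I$ is within $D$ of $[x,z]\cup[y,z]$.
\end{theorem}

This is stated in \cite{DDM} for closed surfaces. The punctured case follows by a standard covering argument. Regard the punctures as cone points of order $7$, and take a finite cover of this hyperbolic orbifold by a closed surface $\Sigma'$. Teichm\"uller maps lift to Teichm\"uller maps, so $\T(\Sigma)$ embeds isometrically in $\T(\Sigma')$. A finite-index subgroup of $\Mod(\Sigma)$ lifts, so by cocompactness each thick part maps into a thick part.

\begin{lemma}\label{lem:orbit}
For $x\in\T$, at most $C_xe^{2kL}$ elements $\gamma\in\Mod(\Sigma)$ satisfy $d(x,\gamma x)\le L$.
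\end{lemma}

\begin{proof}
Let $\beta$ be a finite filling union of simple closed curves. Its stabilizer is finite. By Mirzakhani's curve counting theorem \cite[Theorem 8.1]{ES}, its orbit has $O(R^{2k})$ members of length at most $R$. Since $\ell_x\le C\|\cdot\|_x$ on simple curves, \eqref{eq:basic} gives $\ell_x(\gamma\beta)\le Ce^{d(x,\gamma x)}$.
\end{proof}

\subsection{Boundary representations of mapping class groups.}

We return to the closed surface $S$, for which $2k=h$, and identify $\PMF$ with $\{\xi\in\MF:\|\xi\|_o=1\}$. For $U\subset\PMF$, let $\nu_x(U)$ be the Thurston measure of the set of $\xi\in\MF$ with projective class in $U$ and $\|\xi\|_x\le1$. We scale so that $\nu=\nu_o$ is a probability measure. Then $\gamma_*\nu_x=\nu_{\gamma x}$ and $d\nu_x=\|\xi\|_x^{-h}\,d\nu$. Hence
\[
\pi(\gamma)u(\xi)=\|\xi\|_{\gamma o}^{-h/2}\,u(\gamma^{-1}\xi),\qquad \Phi(\gamma)=\Phi(\gamma^{-1})=\int\|\xi\|_{\gamma o}^{-h/2}\,d\nu(\xi).
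\]
A unit-area quadratic differential $q$ on $x$ has vertical and horizontal foliations $q^+$ and $q^-$, with $\|q^\pm\|_x=1$. Along the Teichm\"uller flow, $q_t^\pm=e^{\pm t}q_0^\pm$. The direction $\xi_\gamma$ is the foliation $q_0^+$ of the geodesic $[o,\gamma o]$, so
\begin{equation}\label{eq:dir}
\|\xi_\gamma\|_{\gamma o}=e^{-|\gamma|}.
\end{equation}
We need three facts about $\nu$.

\begin{theorem}[\cite{Mas,Vee}, {\cite[Theorem 1.12]{Rees}}]\label{thm:UE}
Almost every $\xi\in\PMF$ is uniquely ergodic. For such $\xi$, the only $\eta\in\PMF$ with $i(\xi,\eta)=0$ is $\xi$ itself.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.10]{ABEM}}]\label{thm:ABEM}
The ratio $|\Gamma_n|/e^{hn}$ has a finite positive limit. For $\gamma$ uniformly distributed in $\Gamma_n$, the law of $(\xi_\gamma,\xi_{\gamma^{-1}})$ converges weakly to $\nu\otimes\nu$.
\end{theorem}

\begin{theorem}[\cite{Kida,Ham,Kuhn}]\label{thm:temp}
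For finite $E\subset\Gamma$, we have $\|\sum_{\gamma\in E}\pi(\gamma)\|\le\|\sum_{\gamma\in E}\lambda(\gamma)\|$.
\end{theorem}

Indeed, the uniquely ergodic foliations embed equivariantly in the boundary of the curve graph, on which $\Gamma$ acts amenably for every quasi-invariant measure \cite{Kida,Ham}. The quasi-regular representation of an amenable action is weakly contained in $\lambda$ \cite{Kuhn,AD}.

\medskip
\noindent\textbf{The sets $E_n$.}\quad Call a geodesic segment of length $l\ge0$ \emph{$(\epsilon,\theta)$-thin} if it spends time at most $\theta l$ in $\T_\epsilon$. We say \emph{thin} when the parameters are understood. Let $\Thin_r(\gamma)\subset[0,|\gamma|]$ be the union of all intervals of length at least $r$ on which $[o,\gamma o]$ is thin. With $|\cdot|$ also denoting Lebesgue measure, define
\begin{equation}\label{eq:En}
E_n=\big\{\gamma\in\Gamma_n:\ |\Thin_r(\gamma)|\le Kne^{-r/5}\ \text{ for all integers } r\ge1\big\}.
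\end{equation}
This set is symmetric, because $[o,\gamma^{-1}o]$ is a translate of $[\gamma o,o]$.

\begin{theorem}\label{thm:main}
There are $\epsilon,\theta,K>0$ for which the sets \eqref{eq:En} satisfy the conclusions of Theorem \ref{thm:intro}.
\end{theorem}

\begin{corollary}\label{cor:irr}
The boundary representation is irreducible.
\end{corollary}

\begin{proof}
A bounded operator $T$ commuting with $\pi(\Gamma)$ commutes with the weak limits $u\mapsto\langle u,\one\rangle f$ of the $M_n^f$. Evaluating at $u=\one$ gives $Tf=\langle T\one,\one\rangle f$ for all continuous $f$. So $T$ is a scalar.
\end{proof}

\noindent\textbf{Notation.}\quad The integer $n$ is always large. The letters $C$ and $c$ denote positive constants that may change from line to line. They do not depend on $n$, $L$, $\gamma$ or on indices of summation.

All matrices have nonnegative entries and are compared entrywise. We write $\|M\|_2$ for the $\ell^2$ operator norm and $\|M\|_\infty$ for the supremum of the row sums. For a positive function $G$ we put
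\[
\|M\|_G=\sup_x\frac1{G(x)}\sum_yM(x,y)G(y).
\]
These norms are monotone and submultiplicative. If $M$ is symmetric, then $\|M\|_2\le\|M\|_G$ by the Schur test. A zero-one matrix with at most one $1$ in each row and at most $N$ in each column has $\|M\|_2\le\sqrt N$.

\section{Exponential growth and thin segments}

\subsection{Growth of balls.}

For a subset $X$ of a metric space, let $A_L$ be the zero-one matrix on $X\times X$ of the relation $d(x,y)\le L$. Say that the space \emph{has exponent $k$} if it has a subset $X$, within bounded distance of every point, such that for all $\delta>0$ and $L\ge0$
\[
\|A_L\|_2\le C_\delta e^{(k+\delta)L},\qquad\|A_L\|_\infty\le C_\delta e^{(2k+\delta)L}.
\]
We call such an $X$ a \emph{net}.

\begin{proposition}\label{prop:ball}
If $\Sigma$ has complexity $k$, then $\T(\Sigma)$ has exponent $k$.
\end{proposition}

Exponents add under products, since the matrix $A_L$ of a product is the tensor product of those of the factors. The plane $\HH$ has exponent $1$. To see this, note that the ball of radius $L$ about $\sqrt{-1}$ lies in the region
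\[
\{a+b\sqrt{-1}:\ e^{-2L}\le b\le e^{2L},\ |a|\le e^L\sqrt b\,\}.
\]
The integrals of $1$ and $\sqrt b$ over this region against $da\,db/b^2$ are at most $4e^{2L}$ and $8Le^L$. Comparing sums with integrals and using affine invariance, we get for a maximal $1$-separated subset of $\HH$
\begin{equation}\label{eq:H}
\|A_L\|_\infty\le Ce^{2L},\qquad\|A_L\|_2\le\|A_L\|_{\sqrt{\im}}\le C(1+L)e^L.
\end{equation}

We prove the proposition by induction on $k$. For $k=0$ the space is a point. Let $k\ge1$, and assume the result for smaller complexity.

Compose the map of Theorem \ref{thm:product} with a nearest-point map to the product of the nets of the factors. There are finitely many topological types of curves, so these maps change distances by at most a constant independent of $\alpha$. Fix $s$ larger than this constant, and let $X$ be a maximal $s$-separated subset of $\T$. The map for $\alpha$ is then injective on $X^\alpha=X\cap\T^\alpha$. By induction and \eqref{eq:H}, the restriction $A_L^\alpha$ of $A_L$ to $X^\alpha\times X^\alpha$ satisfies, uniformly in $\alpha$,
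\begin{equation}\label{eq:alpha}
\|A^\alpha_L\|_2\le C_\delta e^{(k+\delta)L},\quad\|A^\alpha_L\|_\infty\le C_\delta e^{(2k+\delta)L},\quad\|A^\alpha_L\|_{\ell(\alpha)^{-1/2}}\le C_\delta e^{(2k-1+\delta)L}.
\end{equation}

By \eqref{eq:basic}, a ball of radius $L$ either lies in some $\T^\alpha$ or has its centre in the cocompact set $\T_{\epsilon_0e^{-2L}}$. Hence $\|A_L\|_\infty<\infty$ for every $L$. Put $G=\sys^{-1/2}$. Then $\|A_L\|_2$ and $\|A_L\|_G$ are finite too, being at most $e^L\|A_L\|_\infty$.

Let $X_\epsilon$ be the set of points of $X$ within $s$ of $\T_\epsilon$. It lies within bounded distance of an orbit of $\Mod(\Sigma)$, so Lemma \ref{lem:orbit} gives
\begin{equation}\label{eq:thick}
|\{y\in X_\epsilon:d(x,y)\le L\}|\le C_\epsilon e^{2kL}\qquad(x\in X_\epsilon).
\end{equation}
Finally, let $W_L$ be the zero-one matrix of the following relation on $X$: the points $x$ and $y$ are within $s$ of the two ends of an $(\epsilon,\theta)$-thin segment of length at most $L$. Since a point is a thin segment, $W_L$ dominates the identity.

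\begin{lemma}\label{lem:thin}
For every $\delta>0$ there are $\epsilon>0$, $\theta\in(0,1)$ and $C$ such that
\[
\|W_L\|_2\le Ce^{(k+\delta)L},\qquad\|W_L\|_\infty\le Ce^{(2k+\delta)L},\qquad\|W_L\|_G\le Ce^{(2k-1+\delta)L}.
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be any of the three norms, and let $\kappa$ be $k$, $2k$ or $2k-1$ accordingly. For $\tau\ge1$ put $\tau'=\tau+2s$ and $A=A_{\tau'}$. Obtain $B$ from $A$ by keeping only the columns $y$ with $\sys(y)\le\epsilon_0e^{-2\tau'}$.

Suppose that $B(x,y)=1$, and let $\alpha$ be a shortest curve on $y$. Then $x,y\in X^\alpha$, and we have $G(y)=\ell_y(\alpha)^{-1/2}$ and $G(x)\ge\ell_x(\alpha)^{-1/2}$. Each point lies in at most $k$ of the sets $X^\alpha$. So $\|B\|$ is at most $k$ times the corresponding bound in \eqref{eq:alpha} for $L=\tau'$. (For the $\ell^2$-norm, apply Cauchy--Schwarz to the sum over $\alpha$.) We can therefore fix first $\tau$ and then $\theta$ so that, in all three norms,
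\[
2\|B\|\le e^{(\kappa+\delta/2)\tau},\qquad\|A\|^\theta\le e^{\delta\tau/4}.
\]
Put $\epsilon=\epsilon_0e^{-4\tau'}$.

Cut a thin segment of length at most $L$ into $m\le L/\tau$ pieces of length $\tau$ and a shorter remainder. Choose a point of $X$ within $s$ of each cut point. Every step of the resulting path is an entry of $A$. By \eqref{eq:basic}, it is an entry of $B$ if its piece leaves $\T_\epsilon$. At most $\theta L/\tau$ of the $m$ pieces stay in $\T_\epsilon$. Thus $W_L\le\sum wA$, where $w$ runs over the words in $A$ and $B$ of length at most $L/\tau$ with at most $\theta L/\tau$ letters $A$. There are $2^m$ words of length $m$, so
\[
\|W_L\|\le(1+L)\,e^{(\kappa+\delta/2)L}\,\|A\|^{1+\theta L/\tau}\le Ce^{(\kappa+\delta)L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Fix $\delta>0$, and take $\epsilon,\theta$ from Lemma \ref{lem:thin}. Let $x,y\in X$ with $d(x,y)\le L$. The sums below run over integers $i,j,l\ge0$ with $i+j+l\le L+3$.

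If $[x,y]$ misses $\T_\epsilon$, it is thin. Otherwise, cut it at its first and last points in $\T_\epsilon$; the two outer parts are thin. Writing $A'$ for the restriction of $A$ to $X_\epsilon$, we get
\[
A_L\le W_L+\sum W_i\,A'_{j+2s}\,W_l.
\]
By Lemma \ref{lem:thin} and \eqref{eq:thick}, $\|A_L\|_\infty\le C(1+L)^3e^{(2k+\delta)L}$.

For the $\ell^2$-norm, fix $p\in\T$. Let $x_i\in X$ be a point within $s$ of the point of $[x,p]$ at time $\min(i,d(x,p))$. Let $U_i$ be the zero-one matrix of the map $x\mapsto x_i$. Each of its columns has at most $\|A_{i+s}\|_\infty$ nonzero entries, so $\|U_i\|_2\le Ce^{(k+\delta)i}$.

Let $D=D(\epsilon,\theta)$. Let $a$ be the last point of $[x,y]$ within $D$ of $[x,p]$, and let $b$ be the first point of $[a,y]$ within $D$ of $[y,p]$. No interior point of $[a,b]$ is within $D$ of $[x,p]\cup[y,p]$. By Theorem \ref{thm:DDM}, $[a,b]$ is thin or has length at most $D$. Let $i,j,l$ be the lengths of $[x,a]$, $[a,b]$, $[b,y]$, rounded up. Then $d(a,x_i)$ and $d(b,y_l)$ are at most $2D+1+s$. In either case, with $D'=3D+1+2s$, we obtain
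\[
A_L\le\sum U_i\,A_{D'}\,W_j\,A_{D'}\,U_l^*.
\]
Hence $\|A_L\|_2\le C(1+L)^3e^{(k+\delta)L}$. Since $\delta$ was arbitrary, the induction is complete.
\end{proof}

\subsection{Density of the sets $E_n$.}

From now on $\Sigma=S$, and $X$ is the net constructed above. Fix the parameters $\epsilon,\theta$ that Lemma \ref{lem:thin} provides for $\delta=1/2$. Decreasing $\epsilon$ only decreases $W_L$, so we may assume that $o\in\T_\epsilon$. On $X_\epsilon$ the function $G$ lies between two positive constants. Therefore
\begin{equation}\label{eq:rare}
|\{y\in X_\epsilon:W_L(x,y)=1\}|\le Ce^{(h-1/2)L}\qquad(x\in X_\epsilon).
\end{equation}

\begin{proposition}\label{prop:density}
If $K$ is large enough, then $|E_n|/|\Gamma_n|\to1$.
\end{proposition}

\begin{proof}
An \emph{excursion} is a thin subsegment of $[o,\gamma o]$ with both ends in $\T_\epsilon$. Every thin subsegment extends to an excursion: move its ends outwards until they first meet $\T_\epsilon$. For an integer $l\ge1$, let $N_l(\gamma)$ be the largest number of disjoint excursions with lengths in $[l,l+1)$.

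We count the $\gamma\in\Gamma_n$ with $N_l(\gamma)\ge m$, where $m\ge1$. The starting times of $m$ such excursions have distinct integer parts, which can be chosen in at most $(Cn/m)^m$ ways. This choice gives upper bounds for the lengths of the $m+1$ complementary segments, and these bounds add up to at most $n+\rho-ml+m$. Now choose points of $X_\epsilon$ near the ends of all $2m+1$ segments, one after another. Use \eqref{eq:rare} for the excursions and \eqref{eq:thick} for the other segments. This gives at most $C^me^{hn-ml/2}$ choices, and the last point determines $\gamma$ up to boundedly many possibilities. By Theorem \ref{thm:ABEM}, there is thus a constant $C_1$ such that the proportion of $\gamma\in\Gamma_n$ with $N_l(\gamma)\ge m$ is at most
\[
\big(C_1ne^{-l/2}/m\big)^m.
\]

Choose an integer $l_0\ge1$ with $C_1\le e^{l_0/8}$. For $l\ge l_0$ and $m=\lceil ne^{-l/4}\rceil$, the proportion is at most $e^{-lm/8}$. This is at most $e^{-l/8}$, and for each $l$ it tends to $0$ as $n\to\infty$. By dominated convergence, all but a vanishing proportion of the $\gamma\in\Gamma_n$ satisfy $N_l(\gamma)\le ne^{-l/4}$ for every $l\ge l_0$.

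Every excursion with length in $[l,l+1)$ meets a member of a maximal disjoint family of such excursions. So together they cover a set of measure at most $3(l+1)N_l(\gamma)$. For the elements $\gamma$ just found and $r\ge l_0$, this gives
\[
|\Thin_r(\gamma)|\le\sum_{l\ge r}3(l+1)ne^{-l/4}\le Kne^{-r/5}
\]
when $K$ is large. For $r<l_0$ the same inequality is trivial once $K\ge2e^{l_0/5}$.
\end{proof}

We fix such a $K$ for the rest of the paper.

\section{Harish-Chandra estimate}

Only a lower bound for $\Phi$ is needed.

\begin{theorem}\label{thm:HC}
For $\gamma\in E_n$, we have $\Phi(\gamma)\ge cne^{-hn/2}$.
\end{theorem}

\begin{proof}
For a unit-area quadratic differential $q$ on $x$, put
\[
\Theta(q)=\int\frac{i(\xi,q^+)\,i(\xi,q^-)}{\|\xi\|_x^2}\,d\nu_x(\xi).
\]
This function is continuous and $\Gamma$-invariant. It is positive by Theorem \ref{thm:UE}, since $\nu$ has no atoms. By cocompactness, $\Theta\ge c$ over $\T_\epsilon$.

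Let $\sigma(t)$ parametrize $[o,\gamma o]$, with quadratic differentials $q_t$. For $\xi\in\PMF$ put $a=i(\xi,q_0^+)$ and $b=i(\xi,q_0^-)$. Then $i(\xi,q_t^+)\,i(\xi,q_t^-)=ab$ for all $t$. By \eqref{eq:basic},
\[
\|\xi\|_{\sigma(t)}\ge\max(ae^t,be^{-t}),\qquad \|\xi\|_{\gamma o}=\|\xi\|_o\|\xi\|_{\gamma o}\le e^{|\gamma|}\|\xi\|_{\sigma(t)}^2.
\]
The second inequality says that $d\nu_{\sigma(t)}\le e^{h|\gamma|/2}\|\xi\|_{\gamma o}^{-h/2}\,d\nu$. Also $\int_{\mathbb R}ab\max(ae^t,be^{-t})^{-2}\,dt=1$ whenever $ab>0$. Fubini's theorem now gives
\[
\int_0^{|\gamma|}\Theta(q_t)\,dt\le e^{h|\gamma|/2}\,\Phi(\gamma).
\]

It remains to see that $\sigma$ spends time at least $cn$ in $\T_\epsilon$. Fix an integer $r\ge1$ with $Ke^{-r/5}\le1/2$, and cut $\sigma$ into pieces of length $r$ and a shorter remainder. By \eqref{eq:En}, the thin pieces have total length at most $n/2$. The other pieces spend time at least $\theta(n/2-\rho-r)$ in $\T_\epsilon$.
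\end{proof}

\section{Ergodicity of the boundary representation}

\subsection{Main theorem.}

We first deduce the main theorem from the following bound, which is proved in the next subsection.

\begin{theorem}\label{thm:norm}
We have $\big\|\sum_{\gamma\in E_n}\lambda(\gamma)\big\|\le Cne^{hn/2}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:density} gives $|E_n|/|\Gamma_n|\to1$, so $|E_n|\ge ce^{hn}$. The operators $\pi(\gamma)$ preserve positivity. Hence Theorems \ref{thm:HC}, \ref{thm:temp} and \ref{thm:norm} give
\[
\|M_n^f\|\le\frac{\sup|f|}{|E_n|\,cne^{-hn/2}}\,\Big\|\sum_{\gamma\in E_n}\pi(\gamma)\Big\|\le C\sup|f|.
\]
It is therefore enough to prove \eqref{eq:erg} for continuous $u$ and $v$.

Consider the probability measures $\mu_\gamma=\Phi(\gamma)^{-1}\|\xi\|_{\gamma o}^{-h/2}\,d\nu(\xi)$. Since $\pi$ is unitary, $\gamma^{-1}$ pushes $\mu_\gamma$ forward to $\mu_{\gamma^{-1}}$. By \eqref{eq:basic} and \eqref{eq:dir}, $i(\xi,\xi_\gamma)\le e^{-|\gamma|}\|\xi\|_{\gamma o}$. So for $\gamma\in E_n$,
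\begin{equation}\label{eq:conc}
\int i(\xi,\xi_\gamma)^{h/2}\,d\mu_\gamma(\xi)\le\frac{e^{-h|\gamma|/2}}{\Phi(\gamma)}\le\frac Cn.
\end{equation}

Choose $\gamma$ uniformly in $E_n$ and then $\xi$ according to $\mu_\gamma$. Let $\omega_n$ be the law of
\[
(z_1,z_2,z_3,z_4)=(\xi_\gamma,\ \xi_{\gamma^{-1}},\ \xi,\ \gamma^{-1}\xi)
\]
on the compact space $\PMF^4$, and let $\omega$ be any subsequential weak limit. Under $\omega$, the pair $(z_1,z_2)$ has law $\nu\otimes\nu$, by Theorem \ref{thm:ABEM} and Proposition \ref{prop:density}. Applying \eqref{eq:conc} to $\gamma$ and $\gamma^{-1}$ shows that $i(z_1,z_3)=i(z_2,z_4)=0$ almost surely. By Theorem \ref{thm:UE}, $z_3=z_1$ and $z_4=z_2$ almost surely. This determines $\omega$, so $\omega_n\to\omega$. Finally,
\[
\langle M_n^fu,v\rangle=\int f(z_1)\,u(z_4)\,\overline{v(z_3)}\,d\omega_n\longrightarrow\int u\,d\nu\int f\,\overline v\,d\nu,
\]
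because the integrand is bounded and is continuous at $\omega$-almost every point.
\end{proof}

\begin{remark}\label{rem:sets}
Let $F_n\subset\Gamma_n$ be any sets with $|F_n|/|\Gamma_n|\to1$. The proof applies unchanged to $F_n\cap E_n$. Since $|\langle\pi(\gamma)u,v\rangle|\le\Phi(\gamma)\|u\|_\infty\|v\|_\infty$, the limit \eqref{eq:erg} also holds for the sets $F_n$ themselves when $u$ and $v$ are bounded.
\end{remark}

\subsection{Uniform boundedness.}

Write $(y|z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$ for the Gromov product. In the next lemma the parameters $\epsilon$ and $\theta$ are arbitrary.

\begin{lemma}\label{lem:fellow}
For $\epsilon>0$ and $0<\theta<1$ there is $R=R(\epsilon,\theta)$ with the following property. Let $\sigma$ and $\sigma'$ parametrize $[x,y]$ and $[x,z]$. Let $J\subset[0,(y|z)_x]$ be an interval of length at least $R$ on which $\sigma$ is not $(\epsilon,\theta)$-thin. Then, for all $t$ in a subset of $J$ of measure at least $\theta|J|/4$, the point $\sigma'(t)$ is within $R$ of both $\sigma(t)$ and $\T_\epsilon$.
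\end{lemma}

\begin{proof}
Put $D=D(\epsilon,\theta/2)$ and $R=8D/\theta$. Cut $J$ into pieces of length $D$, the last of which may be shorter, and discard the last two. This removes at most $\theta|J|/4$ of the time spent in $\T_\epsilon$. The pieces that spend a proportion less than $\theta/2$ in $\T_\epsilon$ account for at most $\theta|J|/2$ of that time. So the remaining pieces have total length at least $\theta|J|/4$.

By Theorem \ref{thm:DDM}, each remaining piece contains a time $t$ at which $\sigma(t)$ is within $D$ of $[x,z]\cup[y,z]$. If $\sigma(t)$ were within $D$ of $[y,z]$, we would have
\[
d(x,z)\le t+2D+d(y,z)-\big(d(x,y)-t\big),
\]
that is, $(y|z)_x\le t+D$. This is impossible, because the last two pieces were discarded. So $\sigma(t)$ is within $D$ of $[x,z]$, and hence within $2D$ of $\sigma'(t)$. Throughout the piece, $\sigma'$ is then within $4D$ of $\sigma$ and within $5D$ of $\T_\epsilon$.
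\end{proof}

We apply the lemma twice, with $\epsilon,\theta$ as fixed in Section 3.2. Suppose that $[x,x^*]$ is not thin on a long interval $J\subset[0,(y|o)_x]$, and that $(y|o)_x\le(x^*|o)_x$. Apply the lemma to $[x,x^*]$ and $[x,o]$. By \eqref{eq:basic}, it shows that $[x,o]$ is not $(\epsilon',\theta/5)$-thin on $J$, where $\epsilon'=\epsilon e^{-2R(\epsilon,\theta)}$. Now apply it to $[x,o]$ and $[x,y]$ with these new parameters. Since $\T_{\epsilon'}$ is cocompact, we obtain an integer $R\ge1$ with the following property.
\begin{itemize}
\item[$(\ast)$] In this situation, if $J$ has integer endpoints and $|J|\ge R$, then at some integer time $i\in J$ the geodesic $[x,o]$ is within $R$ of both the orbit $\Gamma o$ and the point of $[x,y]$ at time $i$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Call $x,y\in\Gamma$ \emph{neighbours} if $x^{-1}y\in E_n$, and let $N$ be the matrix of this symmetric relation. The right and left regular representations are equivalent, so we must bound $\|N\|_2$. In geometric statements we write $x$ for $xo$.

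\medskip
\noindent\emph{Step 1: sorting the elements of $\Gamma$.} For each $x$, choose a neighbour $x^*$ that maximizes $(x^*|o)_x$. For an integer $t$ with $0\le t\le(x^*|o)_x$, let $r(x,t)$ be the least integer $r\ge R$ such that either $r\ge t$ or $[x,x^*]$ is not thin on $[t-r,t]$.

If $r(x,t)=r>R$, then $[x,x^*]$ is thin on $[t-r+1,t]$, so $[t-1,t]\subset\Thin_{r-1}(x^{-1}x^*)$. By \eqref{eq:En}, for given $x$ and $r$ there are at most $Cne^{-r/5}$ values of $t$ with $r(x,t)=r$. This bound holds trivially for $r=R$ as well. Let $Q_{t,r}$ be the projection of $\ell^2(\Gamma)$ onto the functions supported on $\{x:r(x,t)=r\}$. Then
\begin{equation}\label{eq:overlap}
\sum_t\|Q_{t,r}u\|^2\le Cne^{-r/5}\|u\|^2.
\end{equation}

\medskip
\noindent\emph{Step 2: factoring $N$.} For an integer $i\ge0$, let $V_i$ be the following zero-one matrix on $\Gamma\times X$. If $i\le|x|$ and the point of $[x,o]$ at time $i$ is within $R$ of $\Gamma o$, choose $x_i\in X$ within $s$ of that point and put $V_i(x,x_i)=1$. All other entries are zero. By Lemma \ref{lem:orbit}, each column has at most $Ce^{hi}$ nonzero entries. Hence $\|V_i\|_2\le Ce^{hi/2}$.

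Let $x$ and $y$ be neighbours, and put
\[
t=\lfloor(y|o)_x\rfloor,\qquad t'=\lfloor(x|o)_y\rfloor,\qquad r=r(x,t),\qquad r'=r(y,t').
\]
The two Gromov products add up to $d(x,y)$, so $|t+t'-n|\le\rho+2$. There is an integer $j$ with $0\le j\le\min(r,t)$ such that $x_{t-j}$ is defined and lies within $R+s$ of the point of $[x,y]$ at time $t-j$. Indeed, take $j=t$ if $r\ge t$, and otherwise apply $(\ast)$ to $J=[t-r,t]$. Exchanging $x$ and $y$ gives $j'$ in the same way. With $R'=2(R+s+1)$, we then have $d(x_{t-j},y_{t'-j'})\le j+j'+R'$. Consequently
\[
N\le\sum_{r,r'\ge R}\ \sum_{|t+t'-n|\le\rho+2}Q_{t,r}\Big(\sum_{j,j'}V_{t-j}\,A_{j+j'+R'}\,V_{t'-j'}^*\Big)Q_{t',r'},
\]
where $0\le j\le\min(r,t)$ and $0\le j'\le\min(r',t')$.

\medskip
\noindent\emph{Step 3: summing.} By Proposition \ref{prop:ball} with $\delta=1/20$, the matrix in parentheses has norm at most
\[
C\sum_{j,j'}e^{h(n-j-j')/2}\,e^{(h/2+1/20)(j+j')}\le Ce^{hn/2}\,e^{(r+r')/20}.
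\]
Each $t$ is paired with boundedly many $t'$, and conversely. So for nonnegative unit vectors $u,v$, Cauchy--Schwarz and \eqref{eq:overlap} give
\[
\sum_{|t+t'-n|\le\rho+2}\|Q_{t,r}v\|\,\|Q_{t',r'}u\|\le Cne^{-(r+r')/10}.
\]
Therefore
\[
\langle Nu,v\rangle\le Cne^{hn/2}\sum_{r,r'}e^{-(r+r')/20}\le Cne^{hn/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:false}
In \cite{Ma} the operators are controlled through $\|M_n^{\one}\one\|_\infty$. That argument uses \cite[Theorem 4.11]{Ma}, which asserts that
\[
\Psi_t(\zeta)=\int_{\{i(\eta,\zeta)>t\}}i(\eta,\zeta)^{-h/2}\,d\nu(\eta)\le A\ln(1/t)+B
\]
for all small $t$, with constants independent of $\zeta$ in a set of full measure. No such bound holds.

Indeed, $\Psi_t$ is lower semicontinuous by Fatou's lemma, and sets of full measure are dense. So the bound would hold for every $\zeta$, including a normalized simple closed curve. For such a $\zeta$, the function $i(\cdot,\zeta)$ is proportional to a Dehn--Thurston coordinate, and the Thurston measure is a multiple of Lebesgue measure in these coordinates. Take the box in which this coordinate lies in $[Ct,2Ct]$ and all the others lie in $[1,2]$. For $C$ large and $t$ small, it projects to a subset of $\PMF$ of measure at least $ct$ on which $t<i(\cdot,\zeta)\le C't$. Thus $\Psi_t(\zeta)\ge ct^{1-h/2}$, which contradicts the bound because $h\ge6$.
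\end{remark}

\end{document}
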